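\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ot}{\otimes}

\numberwithin{equation}{section}

\begin{document}

\title[Exceptional objects and near-group categories]{Exceptional objects in Drinfeld centers\\ and the level of a near-group category}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Fusion categories, near-group categories, Drinfeld center, Frobenius--Schur indicators, exceptional characters}

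\begin{abstract}
Let $\C$ be a near-group fusion category over $\CC$ with group $G$ and multiplicity $k|G|$. We prove that $k\le 2$ whenever some odd prime divides $k^2|G|+4$ exactly once. The bound does not depend on $G$, and it implies that each level $k\ge 3$ can occur only for a set of group orders of density zero. We deduce it from a general restriction on spherical fusion categories $\C$: if an odd prime $p$ divides $\dim(\C)^2$ exactly once, then the Drinfeld center of $\C$ contains $(p-1)/2$ simple objects of a prescribed dimension, which resemble Brauer's exceptional characters. These objects impose divisibility conditions on $\dim(\C)$ and on the Frobenius--Schur indicators of $\C$. We also apply these conditions to generalized near-group categories, in particular to Haagerup--Izumi fusion rules with multiplicity.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in the theory of fusion categories is to decide which fusion rings can be categorified. It is unsolved even for rings with just one non-invertible basis element. Their categorifications are the \emph{near-group categories} of Siehler \cite{si}. The simple objects of such a category are the elements of a finite group $G$ and one more object $\rho$, and
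$$
g\ot\rho\cong\rho\cong\rho\ot g,\qquad \rho\ot\rho\cong\bigoplus_{g\in G}g\oplus m\rho .
$$
If the Frobenius--Perron dimension of $\rho$ is irrational, then $m=k|G|$ for an integer $k\ge 0$ (see \cite{eg} and \cite[Appendix A]{o2}). We call $k$ the \emph{level}.

Which levels occur? Level $0$ gives the Tambara--Yamagami categories \cite{ty}. Many categories of level $1$ were constructed by Izumi \cite{i1} and by Evans and Gannon \cite{eg}, and level $2$ occurs for $G=\ZZ/3\ZZ$ (see \cite{i2}). Levels $k\ge 3$ were excluded by Ostrik for $|G|\le 2$ \cite{o1,o2}, by Larson for $|G|=3$ \cite{l}, and by Schopieray for elementary abelian $2$-groups \cite{s}. These proofs estimate sums of roots of unity whose length depends on $G$. Our aim is to give a bound which is the same for all groups.

\begin{theorem}\label{main}
Let $\C$ be a near-group category over $\CC$ with group $G$ and multiplicity $k|G|$. If some odd prime divides $k^2|G|+4$ exactly once, then $k\le 2$.
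\end{theorem}

A positive integer is called \emph{powerful} if no prime divides it exactly once. Thus for $k\ge 3$ the number $k^2|G|+4$ must be powerful or twice a powerful number. Such numbers are rare, and we obtain the following.

\begin{corollary}\label{density}
Fix $k\ge 3$. The number of integers $n\le x$ for which there exists a near-group category of level $k$ with $|G|=n$ is $O(\sqrt{x})$.
\end{corollary}

\begin{remark}\label{limits}
\begin{enumerate}
\item
Theorem \ref{main} does not determine all the possible levels. It says nothing when $k^2|G|+4$ is powerful or twice a powerful number, and we do not claim that $k\le 2$ in that case. If $|G|$ is not a square, then $k^2|G|+4$ is a square for infinitely many $k$.
\item
We do not assume that $\C$ is unitary, or that the objects of $G$ lift to the Drinfeld center of $\C$.
\end{enumerate}
\end{remark}

Theorem \ref{main} follows from a result on arbitrary spherical fusion categories. For such a category $\C$, let $d_V$ be the dimension of an object $V$, and let $\nu_2(V)$ be its second Frobenius--Schur indicator. Let $E$ be the number field generated by the $d_V$, and set
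$$
D:=\sum_{V\in\Irr(\C)}d_V^2,\qquad J:=\sum_{V\in\Irr(\C)}\nu_2(V)d_V .
$$
(For the representation category of a finite group, $D$ is the order of the group and $J$ is the number of solutions of $g^2=1$.)

\begin{theorem}\label{general}
Let $\C$ be a spherical fusion category over $\CC$, and let $p$ be an odd prime such that $D^2/p$ is an algebraic integer prime to $p$. Then the inertia group of $p$ in $\operatorname{Gal}(E/\QQ)$ has order $2$. Denote its generator by $c\mapsto c'$. Then $D\ne D'$, and the following hold:
\begin{enumerate}
\item
The Drinfeld center of $\C$ contains $(p-1)/2$ simple objects of dimension $\pm(D-D')/D'$ whose twists are distinct primitive $p$-th roots of unity. In particular, $DD'/(D-D')$ is an algebraic integer.
\item
The number $(D'J-DJ')/(D'-D)$ is an algebraic integer.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item
The objects in Part (1) are analogs of Brauer's exceptional characters \cite{br}. We find them as he did, by showing that a Galois orbit nearly exhausts the norm of an integral vector. For level $1$ they agree with the description of the center by metric groups proposed in \cite{eg,gi}.
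\item
The proof relies on the congruence property and the indicator formulas of Ng and Schauenburg \cite{ns1,ns2}, and on Galois symmetry \cite{cg,b2,dln}. The device of reducing an indicator modulo a prime, used in Proposition \ref{local}, comes from the proofs of Cauchy's theorem in \cite{ksz,bnrw}.
\end{enumerate}
\end{remark}

The paper is arranged as follows. Section 2 collects the facts that we need about Drinfeld centers. In Section 3 we prove Theorem \ref{general}. In Section 4 we apply it to fusion categories with one orbit of non-invertible simple objects (Theorem \ref{orbit}), and deduce Theorem \ref{main}, Corollary \ref{density}, and a similar bound for Haagerup--Izumi fusion rules (Corollary \ref{hi}).

\section{Preliminaries}

All categories are over $\CC$. We refer to \cite{egno} for the general theory.

\subsection{Spherical fusion categories and their centers}
Let $\C$ be a spherical fusion category. The dimensions $d_V=d_{V^*}$ of its simple objects are nonzero totally real algebraic integers, so $D$ is totally positive. The center $\Z$ of $\C$ is a modular category of dimension $D^2$, and both of its Gauss sums equal $D$ \cite{m}. Let $F:\Z\to\C$ be the forgetful functor. We write $[X:Y]$ for the multiplicity of a simple object $Y$ in $X$.

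Let $K$ be the Grothendieck ring of $\Z$; it is commutative. We give $K_\CC:=K\ot\CC$ the Hermitian form $\langle\cdot,\cdot\rangle$, linear in the first variable, for which $\Irr(\Z)$ is an orthonormal basis. For $a\in K_\CC$, let $M_a$ be the operator of multiplication by $a$.

Let $T=\diag(\theta_X)$ be the matrix of twists of $\Z$, and let $S$ be its $S$-matrix divided by $D$. Then $T$ has finite order $N$, the matrix $S$ is symmetric and unitary, and
$$
S\one=S^{-1}\one=\frac1D\sum_X d_XX .
$$
The characters of $K$ are given by $\omega_X(Y)=S_{XY}/S_{X\one}$, $X\in\Irr(\Z)$. Their values are algebraic integers, and $\omega_X(Y^*)=\overline{\omega_X(Y)}$. The entries of $DS$ and the numbers $D/d_X$ are algebraic integers too. By the Verlinde formula, the operators $M_a$ are precisely the operators $SAS^{-1}$ with $A$ diagonal.

\subsection{The modular representation}\label{modrep}
Let
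$$
s=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad t=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
$$
With the conventions of \cite{ns2}, the assignment $s\mapsto S$, $t\mapsto T$ is a unitary representation $\pi$ of $\SL_2(\ZZ)$ on $K_\CC$. By \cite[Theorem 6.7]{ns2}, it factors through $\Gamma:=\SL_2(\ZZ/N\ZZ)$.

For a prime $\ell$, write $N=N_\ell N_{\ell'}$, where $N_\ell$ is a power of $\ell$ and $\ell\nmid N_{\ell'}$. Then
$$
\Gamma=\Gamma_\ell\times\Gamma_{\ell'},\qquad \Gamma_\ell=\SL_2(\ZZ/N_\ell\ZZ),\quad \Gamma_{\ell'}=\SL_2(\ZZ/N_{\ell'}\ZZ).
$$
We write $\gamma=\gamma_\ell\gamma_{\ell'}$ for the corresponding decomposition of $\gamma\in\Gamma$.

\subsection{Galois symmetry}
For $a\in(\ZZ/N\ZZ)^\times$, let $\sigma_a$ be the automorphism $\zeta_N\mapsto\zeta_N^a$ of $\QQ(\zeta_N)$, and set $G_a:=\pi(\diag(a,a^{-1}))$. By \cite[Theorem II]{dln}, the entries of $S$ lie in $\QQ(\zeta_N)$, the matrix $G_a$ is a signed permutation matrix, and $\sigma_a(S)=G_aS$. It follows that
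\begin{equation}\label{galois}
\sigma_a(\pi(\gamma))=\pi\left(\diag(a,1)\,\gamma\,\diag(a,1)^{-1}\right),\qquad\gamma\in\Gamma,
\end{equation}
since both sides are homomorphisms and they agree on $s$ and $t$. Multiplying matrices in $\Gamma$, we also get
\begin{equation}\label{torus}
G_aS=SG_a^{-1},\qquad G_aTG_a^{-1}=T^{a^2}.
\end{equation}

\subsection{Frobenius--Schur indicators}\label{indic}
For a simple object $V$ of a spherical fusion category, $\nu_2(V)=\pm1$ if $V\cong V^*$, and $\nu_2(V)=0$ otherwise. By \cite[Theorem 4.1]{ns1},
\begin{equation}\label{nu}
\nu_2(V)=\frac1D\sum_{X\in\Irr(\Z)}\theta_X^2d_X[F(X):V],\qquad V\in\Irr(\C).
\end{equation}
Also $Dd_V=\sum_Xd_X[F(X):V]$, as both sides are the dimension of the central object induced from $V$. Hence $E\subset\QQ(\zeta_N)$.

For $m\ge1$, define a linear map
$$
\Psi_m:K_\CC\to K_\CC,\qquad \Psi_m(a):=ST^mM_aT^{-m}S^{-1}\one .
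$$
For $Y,Z\in\Irr(\Z)$, Ng and Schauenburg define a rotation operator on $\operatorname{Hom}(Z,Y^{\ot m})$ whose $m$-th power is the scalar $\theta_Z^{-1}$, and they show that
\begin{equation}\label{rotation}
\text{the trace of this operator is }\langle\Psi_m(Y),Z\rangle .
\end{equation}
(See \cite[Section 2 and Proposition 5.5]{ns2}, applied to the object $Z\boxtimes\one$ of the center of $\Z$.) For $m=2$ and $Z=\one$ the trace is $\nu_2(Y)$, and (\ref{rotation}) is Bantay's formula \cite{b1}.

\begin{lemma}\label{square}
Let $z:=T^2S\one=D^{-1}\sum_X\theta_X^2d_XX$. Then $|\omega_W(z)|^2$ is an algebraic integer for every $W\in\Irr(\Z)$.
\end{lemma}

\begin{proof}
Let $z^\dagger:=D^{-1}\sum_X\theta_X^{-2}d_XX^*$. Since $[Y\ot X:U]=[U\ot X^*:Y]$, Bantay's formula says that $zz^\dagger=\sum_Y\nu_2(Y)Y$, which belongs to $K$. It remains to note that $\omega_W(z^\dagger)=\overline{\omega_W(z)}$.
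\end{proof}

\section{The proof of Theorem \ref{general}}

We first show that the $p$-part of $S$ has denominator $\sqrt p$. This leaves so little room in one of its columns that the column can be determined.

\subsection{Denominators}
In this subsection $\C$ is any spherical fusion category.

\begin{proposition}\label{local}
Let $\ell$ be a prime, and let $\gamma\in\Gamma_{\ell'}$. Then the entries of $\pi(\gamma)$ are integral at every prime of $\QQ(\zeta_N)$ above $\ell$.
\end{proposition}

\begin{proof}
Let $R$ be the localization of $\ZZ[\zeta_N]$ at such a prime, and let $\mathfrak l$ be its maximal ideal. Choose a power $m>1$ of $\ell$ with $N_\ell\mid m$ and $m\equiv1\pmod{N_{\ell'}}$. The field $R/\mathfrak l$ is generated by a root of unity of order $N_{\ell'}$, so $c^m\equiv c\pmod{\mathfrak l}$ for all $c\in R$.

We claim that for $a=\sum_Ya_YY\in K\ot R$,
\begin{equation}\label{frob}
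a^m\equiv0\pmod{\mathfrak l}\quad\Longrightarrow\quad\Psi_m(a)\equiv0\pmod{\mathfrak l}.
\end{equation}
Indeed, fix $Z\in\Irr(\Z)$, an $m$-th root $\eta$ of $\theta_Z^{-1}$, and a prime of $\QQ(\zeta_{mN})$ above $\mathfrak l$. Modulo this prime, all the $m$-th roots of $\theta_Z^{-1}$ are congruent to $\eta$. So (\ref{rotation}) gives $\langle\Psi_m(Y),Z\rangle\equiv\eta\langle Y^m,Z\rangle$ for every simple $Y$. Since $K$ is commutative, $a^m\equiv\sum_Ya_Y^mY^m\equiv\sum_Ya_YY^m$. Therefore $\langle\Psi_m(a),Z\rangle\equiv\eta\langle a^m,Z\rangle$, which proves (\ref{frob}).

Let $l:=sts^{-1}$. The finite group $\Gamma_{\ell'}$ is generated by $t^m$ and $l^m$, and $T^m$ has entries in $R$. The operator $\pi(l^m)=ST^mS^{-1}$ equals $M_\vartheta$, where $\vartheta:=\pi(l^m)\one$. So it suffices to show that $\vartheta\in K\ot R$.

Since $m^2\equiv m\pmod N$, we have $\vartheta^m=\vartheta$. Moreover, in $\Gamma$ we have
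$$
(st^m)\,l^m\,(st^m)^{-1}=t^{-m}l^mt^m .
$$
Indeed, both sides are trivial modulo $N_\ell$, and both equal $\left(\begin{smallmatrix}2&1\\-1&0\end{smallmatrix}\right)$ modulo $N_{\ell'}$. Applying the two sides to $\one$, we get $\Psi_m(\vartheta)=T^{-m}\vartheta$.

Suppose that $\vartheta\notin K\ot R$. Then there exists $c\in\mathfrak l$ such that $a:=c\vartheta$ lies in $K\ot R$ and is nonzero modulo $\mathfrak l$. But $a^m=c^{m-1}a\equiv0$, so $T^{-m}a=\Psi_m(a)\equiv0$ by (\ref{frob}). This is a contradiction.
\end{proof}

\subsection{The conjugate of the unit object}
For the rest of this section, $p$ is an odd prime such that $D^2/p$ is an algebraic integer prime to $p$.

\begin{lemma}\label{ramif}
The ramification index $e$ of $p$ in $E$ equals $2$, and $D\ne D'$.
\end{lemma}

\begin{proof}
Let $c$ belong to the inverse different of $E$. Then the numbers $\operatorname{Tr}_{E/\QQ}(cd_V)$ are integers, so
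$$
\sum_{V\in\Irr(\C)}\operatorname{Tr}_{E/\QQ}(cd_V)\,d_V=\sum_{\sigma\in\operatorname{Gal}(E/\QQ)}\sigma(c)\sum_{V\in\Irr(\C)}\sigma(d_V)d_V
$$
is an algebraic integer. For $\sigma\ne1$ the characters $V\mapsto\sigma(d_V)$ and $V\mapsto d_V$ of the Grothendieck ring of $\C$ are distinct, hence orthogonal. So the right hand side equals $cD$. Thus the different of $E$ divides $D$.

At a prime of $E$ above $p$, the different has valuation at least $e-1$, and $D$ has valuation $e/2$. Hence $e$ is even and $e-1\le e/2$, so $e=2$. As $D$ has valuation $1$, it does not lie in the fixed field of the inertia group, in which $p$ is unramified.
\end{proof}

In particular, $p$ divides $N$. The inertia group of $p$ in $\operatorname{Gal}(\QQ(\zeta_N)/\QQ)$ is
$$
I:=\{a\in(\ZZ/N\ZZ)^\times\mid a\equiv1\bmod N_{p'}\}\cong(\ZZ/N_p\ZZ)^\times .
$$
It is cyclic, so its only character of order $2$ is the Legendre symbol $\chi(a)=\left(\frac ap\right)$. By Lemma \ref{ramif}, $I$ acts on $E$ through $\chi$.

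For $a\in I$ we have $\sigma_a(S\one)=SG_a^{-1}\one$ by (\ref{torus}), and the left hand side depends only on $\chi(a)$. So $G_a\one=\one$ if $\chi(a)=1$, and $G_a\one=\beta$ if $\chi(a)=-1$, where $\beta$ is determined by
\begin{equation}\label{beta}
S\beta=\frac1{D'}\sum_Xd_X'X .
\end{equation}
We have $\beta=\pm b$ for some $b\in\Irr(\Z)$. Comparing the coefficients of $\one$ in $S\one$ and $S\beta$, we see that $b\ne\one$, because $D$ and $D'$ are distinct and positive. Also $T\beta=\beta$ by (\ref{torus}). Set
$$
u:=\one+\beta,\qquad v:=\one-\beta .
$$
These vectors have squared norm $2$ and are fixed by $T$, and
$$
G_au=u,\qquad G_av=\chi(a)v,\qquad a\in I.
$$
In particular, every upper triangular element of $\Gamma_p$ multiplies $v$ by $\pm1$.

\subsection{The exceptional objects}
Let $S_p:=\pi(s_p)$ and $T_p:=\pi(t_p)$. The matrix $T_p$ is a power of $T$, and its diagonal entries are roots of unity of $p$-power order. Let $\tau\in\QQ(\zeta_p)$ be a square root of $(-1)^{(p-1)/2}p$, so that $\sigma_a(\tau)=\chi(a)\tau$ for $a\in I$. Set
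$$
x:=\tau S_pv,\qquad y:=S_pu .
$$

\begin{lemma}\label{integral}
The vectors $x$ and $y$ belong to $K$, and $x\equiv y\pmod 2$.
\end{lemma}

\begin{proof}
The entries of $\tau S$ are integral above $p$, since those of $DS$ are integral and $\tau/D$ is a unit above $p$. By Proposition \ref{local} for $\ell=p$, the same is true of $\tau S_p=\tau S\pi(s_{p'}^{-1})$. For $\ell\ne p$ we have $s_p\in\Gamma_{\ell'}$, so Proposition \ref{local} shows that the entries of $S_p$ are integral above $\ell$. Thus the entries of $\tau S_p$ are algebraic integers.

By (\ref{galois}), the entries of $S_p$ lie in $\QQ(\zeta_{N_p})$, and $\sigma_a(S_p)=G_aS_p=S_pG_a^{-1}$ for $a\in I$. So the coordinates of $x$ and $y$ are fixed by $I$, hence are rational. As $x_X$ and $\tau y_X$ are algebraic integers, $x_X$ and $y_X$ are integers.

Finally, $(x+\tau y)/2=\tau S_p\one$ has algebraic integer coordinates. Taking norms from $\QQ(\tau)$, we get $x_X^2\equiv\tau^2y_X^2\pmod4$, so $x_X\equiv y_X\pmod2$.
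\end{proof}

\begin{proposition}\label{exceptional}
There exist simple objects $W_1,\dots,W_{(p-1)/2}$ of $\Z$, on which $T_p$ acts by distinct primitive $p$-th roots of unity, such that
$$
x=\pm v+2\sum_i\pm W_i .
$$
\end{proposition}

\begin{proof}
Let $w$ be $u$ or $v$. We have $sts=t^{-1}st^{-1}$ and $T_pw=w$. Also $S_p^2=G_a$ with $a\in I$, so $S_p^{-1}w=\pm S_pw$. Hence
\begin{equation}\label{gauss}
\langle S_pw,w\rangle=\langle S_pT_pS_pw,w\rangle=\pm\langle T_pS_pw,S_pw\rangle,
\end{equation}
where the sign is $+$ for $w=u$.

We first show that $y=u$. Since $y\in K$ has squared norm $2$, it equals $\pm X_1\pm X_2$ for distinct simple objects $X_1,X_2$. Let $\xi_1,\xi_2$ be the eigenvalues of $T_p$ on them. Then (\ref{gauss}) reads $\langle y,u\rangle=\xi_1+\xi_2$. This sum is nonzero, because $\xi_1,\xi_2$ have odd order. So one of $X_1,X_2$ is $\one$ or $b$, and one of $\xi_1,\xi_2$ equals $1$. The other is then an integer, so it equals $1$ as well. Thus $\langle y,u\rangle=2$, and $y=u$.

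By Lemma \ref{integral}, the coordinates $x_{\one}$ and $x_b$ are therefore odd, and all the other coordinates of $x$ are even.

If $T_px=x$, then (\ref{gauss}) gives $|\langle x,v\rangle|=2\sqrt p$, which is impossible for an integer. So $x_W\ne0$ for some simple object $W$ on which $T_p$ acts by a root of unity $\xi$ of order $p^j$, $j\ge1$.

For $a\in I$ we have $G_ax=\tau S_pG_a^{-1}v=\chi(a)x$. Hence $|x_X|=|x_W|\ge2$ for all $X$ in the orbit $\Omega$ of $W$ under the permutations underlying the $G_a$, $a\in I$. By (\ref{torus}), the eigenvalues of $T_p$ on $\Omega$ are the numbers $\xi^{a^2}$, $a\in I$, and there are $p^{j-1}(p-1)/2$ of them. Consequently
$$
2p=\|x\|^2\ \ge\ x_{\one}^2+x_b^2+|\Omega|\,x_W^2\ \ge\ 2+4\cdot\frac{p^{j-1}(p-1)}2\ \ge\ 2p .
$$
So equality holds throughout. That is, $j=1$, the orbit $\Omega$ consists of $(p-1)/2$ objects with distinct eigenvalues, and the coordinates of $x$ are $\pm2$ on $\Omega$, $\pm1$ on $\one$ and $b$, and $0$ elsewhere. Since $G_ax=\chi(a)x$, the component of $x$ in the span of $\one$ and $b$ is $\pm v$.
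\end{proof}

\begin{lemma}\label{stable}
The span $U$ of $v,W_1,\dots,W_{(p-1)/2}$ is stable under $\Gamma_p$.
\end{lemma}

\begin{proof}
Clearly $U$ is stable under $T_p$. The vectors $v,W_i$ have distinct eigenvalues for $T_p$, so by Proposition \ref{exceptional}, $U$ is spanned by the vectors $T_p^jS_pv$, $j\in\ZZ$. We have to check that $S_pT_p^jS_pv\in U$.

If $p\mid j$, this vector is $S_p^2v=\pm v$. If $p\nmid j$, then the lower left entry $j$ of $s_pt_p^js_p$ is a unit. So $s_pt_p^js_p=t_p^is_p\delta$ for some integer $i$ and some upper triangular $\delta\in\Gamma_p$, and the vector is $\pm T_p^iS_pv$.
\end{proof}

The next proposition transfers information from the simple objects $W_i$ to the virtual object $v$.

\begin{proposition}\label{compare}
Suppose that the lower left entry of $\gamma\in\Gamma$ is prime to $p$. Then for every $i$,
$$
|\langle\pi(\gamma)W_i,\one\rangle|=|\langle\pi(\gamma)v,\one\rangle| .
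$$
\end{proposition}

\begin{proof}
The linear functional $\lambda(w):=\langle\pi(\gamma_{p'})w,\one\rangle$ is invariant under $T_p$, because $T_p$ commutes with $\pi(\gamma_{p'})$ and fixes $\one$. So $\lambda$ vanishes on all the $W_i$. By Lemma \ref{stable}, it follows that
$$
\langle\pi(\gamma)w,\one\rangle=\lambda(\pi(\gamma_p)w)=\tfrac12\lambda(v)\langle\pi(\gamma_p)w,v\rangle,\qquad w\in U .
$$
By assumption, $\gamma_p=\delta s_pt_p^j$ for some integer $j$ and some upper triangular $\delta\in\Gamma_p$. Let $w$ be $v$ or $W_i$. Then $w$ is an eigenvector of $T_p$, so
$$
|\langle\pi(\gamma_p)w,v\rangle|=|\langle S_pw,v\rangle|=|\langle w,S_pv\rangle|=\frac{|\langle w,x\rangle|}{\sqrt p}.
$$
By Proposition \ref{exceptional}, this equals $2/\sqrt p$ in both cases.
\end{proof}

\subsection{The end of the proof}
The first assertions of Theorem \ref{general} were proved in Lemma \ref{ramif}. Let $W$ be any of the objects $W_i$.

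(1) The operator $\pi(t_{p'})$ fixes $v$ and commutes with $\pi(\Gamma_p)$, so it is the identity on $U$. Hence the twists of the $W_i$ are the eigenvalues of $T_p$ on them, which are distinct primitive $p$-th roots of unity. Proposition \ref{compare} for $\gamma=s$, together with (\ref{beta}), gives
\begin{equation}\label{dimW}
\frac{|d_W|}D=\left|\frac1D-\frac1{D'}\right| .
\end{equation}
Thus $d_W=\pm(D-D')/D'$, and $DD'/(D-D')=\pm D/d_W$ is an algebraic integer.

(2) Take $\gamma=s^{-1}t^2s$. Its lower left entry is $-2$, which is prime to $p$. With $z$ as in Lemma \ref{square}, we have
$$
\langle\pi(\gamma)W,\one\rangle=\langle T^2SW,S\one\rangle=\sum_X\theta_X^2S_{XW}\frac{d_X}D=\frac{d_W}D\,\omega_W(z).
$$
On the other hand, by (\ref{beta}) and (\ref{nu}),
$$
\langle\pi(\gamma)v,\one\rangle=\sum_X\theta_X^2\left(\frac{d_X}D-\frac{d_X'}{D'}\right)\frac{d_X}D
=\sum_{V\in\Irr(\C)}\nu_2(V)\left(\frac{d_V}D-\frac{d_V'}{D'}\right)=\frac JD-\frac{J'}{D'} .
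$$
By Proposition \ref{compare} and (\ref{dimW}), we conclude that
$$
\left|\frac{D'J-DJ'}{D'-D}\right|=|\omega_W(z)| .
$$
The fraction on the left is real, so its square is an algebraic integer by Lemma \ref{square}. Hence so is the fraction itself. \qed

\begin{remark}
The hypothesis on $p$ cannot be weakened to the condition that an odd power of $p$ exactly divides $D^2$. Let $\varphi=(1+\sqrt5)/2$. The Fibonacci category has $D=\sqrt5\varphi$ and $DD'/(D-D')=\sqrt5$, in accordance with Theorem \ref{general}. Its third Deligne power has $D=(\sqrt5\varphi)^3$ and $DD'/(D-D')=5\sqrt5/4$.
\end{remark}

\section{Fusion categories with one orbit of non-invertible objects}

\subsection{Generalized near-group categories}
Let $\C$ be a fusion category which is not pointed, and let $G$ be its group of invertible objects. Following Thornton \cite{t}, we call $\C$ a \emph{generalized near-group category} if $G$ acts transitively on the set of non-invertible simple objects.

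By \cite[Theorem IV.3.6]{t}, every generalized near-group category is Galois conjugate to a pseudo-unitary one. Galois conjugation preserves fusion rules, so we may assume that $\C$ is pseudo-unitary. We equip it with the spherical structure whose dimensions are the Frobenius--Perron dimensions.

Let $n:=|G|$, let $\rho$ be a non-invertible simple object, and let $h$ be the order of its stabilizer in $G$. There are $n/h$ non-invertible simple objects, all of the same dimension $d$. The object $\rho\ot\rho^*$ has exactly $h$ invertible summands. If $r$ is the number of its other simple summands, counted with multiplicity, then
$$
d^2=h+rd .
$$
Let $B\in\ZZ$ be the sum of $\nu_2(V)$ over the non-invertible simple objects $V$.

\begin{theorem}\label{orbit}
Suppose that an odd prime $p$ does not divide $n$, and divides $\Delta:=r^2+4h$ exactly once. Then $r>0$, and the following hold:
\begin{enumerate}
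\item
$r^2$ divides $4hn^2$.
\item
$r$ divides $2hB$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $h$ divides $n$, we have $p\nmid4h$, so $r>0$. Also $\Delta$ is not a square, so $E=\QQ(\sqrt\Delta)$ is a quadratic field. We have $d=(r+\sqrt\Delta)/2$ and
\begin{equation}\label{D}
D=n+\frac nhd^2=\frac nh(2h+rd)=\frac nh\,d\sqrt\Delta .
\end{equation}
The algebraic integer $d$ divides $h$, so it is prime to $p$. Hence $D^2/p$ is an algebraic integer prime to $p$, and Theorem \ref{general} applies. The map $c\mapsto c'$ is the non-trivial automorphism of $E$.

(1) By (\ref{D}), $DD'=n^2\Delta/h$ and $D-D'=nr\sqrt\Delta/h$. So by Theorem \ref{general}(1), $n\sqrt\Delta/r$ is an algebraic integer. Thus $r^2$ divides $n^2(r^2+4h)$, and hence $4hn^2$.

(2) Let $A:=\sum_{g\in G}\nu_2(g)\in\ZZ$. By (\ref{D}),
$$
J=A+Bd=\left(A-\frac{2hB}r\right)+\frac{hB}{nr}\,D .
$$
Therefore
$$
\frac{D'J-DJ'}{D'-D}=A-\frac{2hB}r .
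$$
This rational number is an integer by Theorem \ref{general}(2).
\end{proof}

\subsection{The proof of Theorem \ref{main}}
For a near-group category of level $k$ we have $h=n$, $r=kn$ and $\Delta=n(k^2n+4)$. The only non-invertible simple object is self-dual, so $B=\pm1$.

Let $p$ be an odd prime which divides $k^2n+4$ exactly once. Then $p\nmid n$, so $p$ divides $\Delta$ exactly once. By Theorem \ref{orbit}(2), $kn$ divides $2n$. Hence $k\le2$. \qed

\subsection{The proof of Corollary \ref{density}}
Every powerful number has the form $a^2b^3$. So the number of powerful numbers not exceeding $y$ is at most $\sum_{b\ge1}\sqrt{y/b^3}=O(\sqrt y)$. By Theorem \ref{main}, the injective map $n\mapsto k^2n+4$ sends each integer $n\le x$ in question to a number at most $k^2x+4$ which is powerful or twice a powerful number. The claim follows. \qed

\begin{example}
If there is a near-group category of level $4$ with $|G|=n$, then $4n+1$ is powerful. Among the orders $n\le100$, this excludes all but
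$$
n=2,\ 6,\ 12,\ 20,\ 30,\ 31,\ 42,\ 56,\ 72,\ 90 .
$$
\end{example}

\subsection{Haagerup--Izumi fusion rules}
At the opposite extreme from near-group categories, $G$ may act freely on the non-invertible simple objects. The main examples are the Haagerup--Izumi categories (see \cite{i1,gsy}), which correspond to $k=1$ in the next statement.

\begin{corollary}\label{hi}
Let $\C$ be a fusion category with $2|G|$ simple objects $g$ and $g\ot\rho$, $g\in G$, such that
$$
\rho\ot\rho^*\cong\one\oplus k\bigoplus_{g\in G}g\ot\rho,\qquad k\ge1 .
$$
If some odd prime divides $k^2|G|^2+4$ exactly once, then $k\le2$.
\end{corollary}

\begin{proof}
Here $h=1$, $r=kn$ and $\Delta=k^2n^2+4$. An odd prime divisor of $\Delta$ does not divide $n$. So by Theorem \ref{orbit}(1), $k^2n^2$ divides $4n^2$.
\end{proof}

\begin{thebibliography}{BNRW}

\bibitem[B1]{b1} P. Bantay, The Frobenius--Schur indicator in conformal field theory, \emph{Phys. Lett. B} \textbf{394} (1997).

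\bibitem[B2]{b2} P. Bantay, The kernel of the modular representation and the Galois action in RCFT, \emph{Comm. Math. Phys.} \textbf{233} (2003).

\bibitem[Br]{br} R. Brauer, On groups whose order contains a prime number to the first power I, \emph{Amer. J. Math.} \textbf{64} (1942).

\bibitem[BNRW]{bnrw} P. Bruillard, S.-H. Ng, E. Rowell and Z. Wang, Rank-finiteness for modular categories, \emph{J. Amer. Math. Soc.} \textbf{29} (2016).

\bibitem[CG]{cg} A. Coste and T. Gannon, Remarks on Galois symmetry in rational conformal field theories, \emph{Phys. Lett. B} \textbf{323} (1994).

\bibitem[DLN]{dln} C. Dong, X. Lin and S.-H. Ng, Congruence property in conformal field theory, \emph{Algebra Number Theory} \textbf{9} (2015).

\bibitem[EGNO]{egno} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Mathematical Surveys and Monographs \textbf{205}, AMS, 2015.

\bibitem[EG]{eg} D. E. Evans and T. Gannon, Near-group fusion categories and their doubles, \emph{Adv. Math.} \textbf{255} (2014).

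\bibitem[GSY]{gsy} T. Gannon, A. Schopieray and H. Yadav, On Haagerup--Izumi fusion categories, arXiv:2609.25185.

\bibitem[GI]{gi} P. Grossman and M. Izumi, Infinite families of potential modular data related to quadratic categories, \emph{Comm. Math. Phys.} \textbf{380} (2020).

\bibitem[I1]{i1} M. Izumi, The structure of sectors associated with Longo--Rehren inclusions II. Examples, \emph{Rev. Math. Phys.} \textbf{13} (2001).

\bibitem[I2]{i2} M. Izumi, A Cuntz algebra approach to the classification of near-group categories, arXiv:1512.04288.

\bibitem[KSZ]{ksz} Y. Kashina, Y. Sommerh\"auser and Y. Zhu, On higher Frobenius--Schur indicators, \emph{Mem. Amer. Math. Soc.} \textbf{181} (2006).

\bibitem[L]{l} H. K. Larson, Pseudo-unitary non-self-dual fusion categories of rank 4, \emph{J. Algebra} \textbf{415} (2014).

\bibitem[M]{m} M. M\"uger, From subfactors to categories and topology II, \emph{J. Pure Appl. Algebra} \textbf{180} (2003).

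\bibitem[NS1]{ns1} S.-H. Ng and P. Schauenburg, Frobenius--Schur indicators and exponents of spherical categories, \emph{Adv. Math.} \textbf{211} (2007).

\bibitem[NS2]{ns2} S.-H. Ng and P. Schauenburg, Congruence subgroups and generalized Frobenius--Schur indicators, \emph{Comm. Math. Phys.} \textbf{300} (2010).

\bibitem[O1]{o1} V. Ostrik, Fusion categories of rank 2, \emph{Math. Res. Lett.} \textbf{10} (2003).

\bibitem[O2]{o2} V. Ostrik, Pivotal fusion categories of rank 3 (with an appendix written jointly with D. Nikshych), \emph{Mosc. Math. J.} \textbf{15} (2015).

\bibitem[S]{s} A. Schopieray, Categorification of integral group rings extended by one dimension, \emph{J. Lond. Math. Soc.} \textbf{108} (2023).

\bibitem[Si]{si} J. Siehler, Near-group categories, \emph{Algebr. Geom. Topol.} \textbf{3} (2003).

\bibitem[TY]{ty} D. Tambara and S. Yamagami, Tensor categories with fusion rules of self-duality for finite abelian groups, \emph{J. Algebra} \textbf{209} (1998).

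\bibitem[T]{t} J. Thornton, \emph{Generalized near-group categories}, Ph.D. thesis, University of Oregon, 2012.

\end{thebibliography}

\end{document}
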